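\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[subsection]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\Had}{\mathsf H}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[CNOT complexity of quantum states]
{The CNOT complexity of quantum states, up to a polynomial additive term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every state of $n$ qubits can be prepared exactly, without
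ancillas, by one-qubit gates and $2^{n-1}+n^{O(1)}$ CNOT gates, which is
optimal up to the polynomial term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Let $\psi\in(\C^2)^{\otimes n}$ be a unit vector. It can be obtained from
$\ket{0\ldots0}$ by a circuit on these $n$ qubits made of arbitrary one-qubit
gates and CNOT gates, the latter acting on any pairs of qubits. Let $c(\psi)$
be the least number of CNOT gates in such a circuit, and put
$$
c(n):=\max_{\psi}\,c(\psi).
$$
States depend on $2^{n+1}-2$ real parameters, and a CNOT gate adds at most
four parameters to a circuit \cite{smb}, \cite{pb}. Thus $c(n)$ is at least
$2^{n-1}-O(n)$.

\begin{prob}
\label{prob:main}
How close is $c(n)$ to this lower bound?
\end{prob}

The bound $c(n)\le 2^n-n-1$ was proved in \cite{bergholm}. The leading
coefficient was lowered to $23/24$ in \cite{pb} and \cite{iten}, and to
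$11/12$ in \cite{lzz}. These improvements reduce the problem to the synthesis
of unitaries on about $n/2$ qubits, so savings for unitaries, such as the
recent ones in \cite{ko}, carry over to states. Numerical experiments for
$n\le7$ suggest that the parameter count is nearly sharp \cite{ashhab}.
We work with states directly and determine $c(n)$ up to an error which is
polylogarithmic in the main term:

\begin{thm}
\label{thm:main}
For $n\ge2$ one has
$$
2^{n-1}-\frac n2\ \le\ c(n)\ \le\ 2^{n-1}+O(n^{20}).
$$
The lower bound holds for $c(\psi)$, for almost all $\psi$.
\end{thm}

The positions of the CNOT gates can be chosen once and for all. Call the
sequence of pairs of qubits on which they act the \emph{skeleton} of the
circuit. Its \emph{size} is the number of pairs. Its \emph{depth} is the least
number of consecutive layers, each consisting of disjoint pairs, into which it
can be cut. A skeleton is \emph{universal} if every state is prepared by some
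circuit with this skeleton.

\begin{thm}
\label{thm:skeleton}
There is a universal skeleton on $n$ qubits of size $2^{n-1}+O(n^{20})$ and
of depth
$$
\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\frac{2^n}{n}.
$$
\end{thm}

A layer has at most $n/2$ gates, so almost every state needs depth at least
$2^n/n-1$. The order of magnitude $2^n/n$ was established in \cite{sun};
Theorem~\ref{thm:skeleton} shows that, for CNOT depth, the constant is $1$.

We do not determine the exact value of $c(n)$. The exponent $20$ has not been
optimized, and the construction improves on the earlier ones only for
large~$n$.

\medskip

The proof rests on a parametrization of a neighborhood of one state by a
circuit in which all but polynomially many CNOT gates carry four independent
parameters. The point is that this neighborhood has radius $n^{-O(1)}$ in the
supremum norm. Polynomially many such parametrizations, on smaller registers,
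then reach every state.

\medskip

Section~\ref{sect:gen} contains generalities on circuits and the lower bound.
In Section~\ref{sect:gray} we construct the parametrization, and in
Section~\ref{sect:local} we estimate its image. In Section~\ref{sect:flat} we
pass from the supremum norm to the Euclidean norm. The theorems are proved in
Section~\ref{sect:red}.

\section{Circuits and skeletons}
\label{sect:gen}

We write $X_j,Y_j,Z_j$ for the Pauli matrices acting on the qubit $j$, and
$\Had$ for the Hadamard gate. The controlled-$Z$ gate $\CZ_{jl}$ differs from
a CNOT gate by one-qubit gates, and we use it instead. The gates $\CZ_{jl}$
are commuting diagonal involutions, and
\begin{equation}
\label{eqn:cz}
\CZ_{jl}\,X_j\,\CZ_{jl}=X_jZ_l,\qquad \CZ_{jl}\,Y_j\,\CZ_{jl}=Y_jZ_l .
\end{equation}
A \emph{Pauli rotation} is an operator $\exp(i\theta P)$, where
$\theta\in\mathbb R$ and $P$ is a tensor product of matrices $1,X,Y,Z$.
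Scalar phases are absorbed into one-qubit gates.

We need two standard facts:
\begin{itemize}
\item[(A)] every two-qubit unitary is given by a circuit on the skeleton of
size three \cite{smb};
\item[(B)] a one-qubit gate controlled by all the other $n-1$ qubits is given
by a circuit with $O(n^2)$ CNOT gates, without ancillas
\cite[Section 7]{barenco}.
\end{itemize}

\begin{lemm}
\label{lemm:pauli}
All Pauli rotations on $n$ qubits can be realized on one skeleton, of size at
most $6n$.
\end{lemm}

\begin{proof}
Scalars are covered by $\theta=0$. After conjugation by one-qubit gates we
may thus assume that $P$ is a nonempty product of matrices $Z_j$. For
$j=1,\ldots,n-1$, conjugation by the identity, a CNOT gate or a swap on the
qubits $j,j+1$ removes $j$ from the support of $P$. This turns $P$ into
$Z_n$. Now apply (A).
\end{proof}

\begin{coro}
\label{coro:two}
All unitaries on $n$ qubits which fix all but two standard basis vectors can
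be realized on one skeleton, of size $O(n^3)$.
\end{coro}

\begin{proof}
Conjugating by $O(n)$ CNOT and NOT gates, we may assume that the two vectors
are $\ket{1\ldots10}$ and $\ket{1\ldots11}$. By (B), the unitary needs
$O(n^2)$ gates $\CZ_{jl}$. Each of these is a Pauli rotation, up to one-qubit
gates, and Lemma~\ref{lemm:pauli} applies.
\end{proof}

The following is the usual parameter count, with the first gate treated
separately.

\begin{lemm}
\label{lemm:lower}
For $n\ge2$, almost all states $\psi$ satisfy $c(\psi)\ge2^{n-1}-n/2$.
\end{lemm}

\begin{proof}
Fix a skeleton. Let $S_t\subset\PP^{2^n-1}(\C)$ be the semi-algebraic set of
states prepared on its first $t$ pairs; it is stable under one-qubit gates.
The set $S_1$ lies in a copy of $\PP^3\times(\PP^1)^{n-2}$, so its real
dimension is at most $2n+2$. Further, $S_{t+1}$ is obtained from a set
$\CZ_{jl}\,S_t$ by applying the group $\mathsf{SU}_2\times\mathsf{SU}_2$ of
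the qubits $j,l$. The diagonal torus of this group preserves $\CZ_{jl}\,S_t$,
hence $\dim S_{t+1}\le\dim S_t+4$. For $t\ge1$ it follows that $S_t$ has
measure zero unless
$$
2n-2+4t\ge2^{n+1}-2 .
$$
The set $S_0$ has measure zero as well, and there are finitely many skeletons
of each size.
\end{proof}

\section{Gray codes of matchings}
\label{sect:gray}

In this section and the next we work with $k$ qubits, and regard vectors as
functions on $\F_2^k$. Let $e_1,\ldots,e_k$ be the standard basis of $\F_2^k$,
and $\F_2^m$ the span of $e_1,\ldots,e_m$. Let $\one$ be the constant
function $1$. For $b\in\F_2^k$ put
$$
\chi_b(x):=(-1)^{b\cdot x},\qquad Z^b:=\prod_jZ_j^{b_j}.
$$
Then
\begin{equation}
\label{eqn:one}
X_j\one=\one,\qquad Y_j\one=-i\chi_{e_j},\qquad Z^b\one=\chi_b .
\end{equation}
Let $\mathcal G$ be the space of functions of mean zero. We write its
elements as
$$
g=\sum_{b\ne0}(\alpha_b+i\beta_b)\chi_b,\qquad\alpha_b,\beta_b\in\mathbb R.
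$$
We will construct unitaries $U(g)$ such that $U(g)\one=\one+g$ to first order
in $g$.

\medskip

The \emph{level} of $b\neq0$ is the largest $\ell$ with $b_\ell=1$. Let
$m\ge2$ be even and $\ell>m$. A \emph{bundle} of width $m$ and level $\ell$ is
a union of $m$ distinct cosets of $\F_2^m$ whose elements have level $\ell$.

\begin{lemm}
\label{lemm:partition}
The set $\F_2^k\setminus\{0\}$ has a partition into at most $7k^2/2$ pieces,
each of which is a bundle or a single element, with at most seven bundles of
any given width and level.
\end{lemm}

\begin{proof}
By $b\mapsto\sum b_j2^{j-1}$, identify the elements of level $\ell$ with the
integers in $[2^{\ell-1},2^\ell)$. Run through the even $m\ge2$ in decreasing
order, and cut off from the left as many intervals of length $m2^m$ as fit
into what remains. If one fits, then $m\le\ell-2$ and its left endpoint is
divisible by $2^m$, so it is a bundle. When we reach $m$, fewer than
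$(m+2)2^{m+2}\le8m2^m$ elements remain. Hence there are at most seven bundles
of width $m$. At the end at most seven elements remain. This gives at most
$7\ell/2$ pieces of level $\ell$.
\end{proof}

We fix such a partition and attach two unitaries to each piece. To a single
element $b$ of level $\ell$ we attach $\exp(H)$ and $\exp(H')$, where
\begin{equation}
\label{eqn:single}
H:=i\beta_bZ^b,\qquad H':=i\alpha_bY_\ell Z^{b+e_\ell}.
\end{equation}
By \eqref{eqn:one}, $(H+H')\one=(\alpha_b+i\beta_b)\chi_b$.

Now consider a bundle of width $m$ and level $\ell$. Write its cosets as
$c_j+\F_2^m$, for $j=1,\ldots,m$, where the first $m$ coordinates of $c_j$
vanish. Since $m$ is even, the complete graph on $\{1,\ldots,m\}$ is a
disjoint union of perfect matchings $M_1,\ldots,M_{m-1}$. (Label the vertices
by $\Z/(m-1)\cup\{\infty\}$, and let $M_\nu$ join $\nu$ to $\infty$ and
$\nu+x$ to $\nu-x$, for $x\ne0$.) Let $M_\nu(j)$ be the partner of $j$ in
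$M_\nu$. For $u\in\F_2^{m-1}$ put
$$
N_j(u):=\sum_{\nu}u_\nu\,e_{M_\nu(j)},\qquad b(j,u):=c_j+N_j(u).
$$
The map $N_j$ is a linear isomorphism onto $\{b\in\F_2^m\,:\,b_j=0\}$. Thus
the vectors $b(j,u)$ and $b(j,u)+e_j$ list every element of the bundle exactly
once. With the abbreviation $b=b(j,u)$, define
\begin{align}
H_u&:=i\sum_{j=1}^m\big(\beta_bX_j+\alpha_{b+e_j}Y_j\big)Z^b,
\label{eqn:H}\\
H'_u&:=i\sum_{j=1}^m\big(\alpha_bX_j-\beta_{b+e_j}Y_j\big)Y_\ell Z^{b+e_\ell}.
\label{eqn:Hprime}
\end{align}
By \eqref{eqn:one}, the $j$-th summands send $\one$ to
\begin{equation}
\label{eqn:values}
i\beta_b\chi_b+\alpha_{b+e_j}\chi_{b+e_j},\quad\text{resp.}\quad
\alpha_b\chi_b+i\beta_{b+e_j}\chi_{b+e_j}.
\end{equation}

Order $\F_2^{m-1}$ by the reflected Gray code. This ordering has the following
properties:
\begin{itemize}
\item it starts at $0$, and consecutive vectors, as well as the last and the
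first one, differ in one coordinate;
\item for $0\le\nu\le m-1$, the cosets of $\F_2^\nu$ are intervals.
\end{itemize}
The unitaries attached to the bundle are the products
$$
\prod_u\exp(H_u),\qquad\prod_u\exp(H'_u),
$$
taken in this order, from right to left. Their \emph{linear parts} are
$H:=\sum_uH_u$ and $H':=\sum_uH'_u$. For a single element the linear parts
are given by \eqref{eqn:single}.

Let $U(g)$ be the product, in a fixed order, of the unitaries attached to all
the pieces. It has at most $7k^2$ factors and depends continuously on $g$. By
\eqref{eqn:values},
\begin{equation}
\label{eqn:linear}
\text{the sum of the linear parts of the factors sends }\one\text{ to }g.
\end{equation}

Gray codes are a standard way to implement rotations of one qubit controlled
by the others \cite{mottonen}. The use of matchings lets all $m$ qubits run
through such a code at once, so that each gate $\CZ_{jl}$ serves both of its
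ends.

\begin{prop}
\label{prop:cost}
All the $U(g)$ can be realized on one skeleton, of size at most
$2^{k-1}+O(k^4)$ and depth at most $(1+O(\log k/k))\,2^k/k$.
\end{prop}

\begin{proof}
Fix a bundle of width $m$. Let $L$ be the product of the $\CZ_{jl}$ with
$j\le m$ and $l$ in the support of $c_j$. Let $C_\nu$ be the product of the
$\CZ_{jl}$ over the edges of $M_\nu$, and put
$$
\Gamma_u:=L\prod_\nu C_\nu^{u_\nu}.
$$
By \eqref{eqn:cz}, conjugation by the involution $\Gamma_u$ multiplies $X_j$
and $Y_j$ by $Z^{b(j,u)}$, for $j\le m$. Hence
$$
\exp(H_u)=\Gamma_uV_u\Gamma_u,
$$
where $V_u$ is a tensor product of one-qubit gates. If $u,u'$ differ only in
the coordinate $\nu$, then $\Gamma_{u'}\Gamma_u=C_\nu$. The first $\Gamma_u$
is $L$, and the last one has the form $LC_\nu$. Apart from one-qubit gates,
$\prod_u\exp(H_u)$ therefore consists of two copies of $L$ and $2^{m-1}$
layers $C_\nu$, with $m/2$ gates in each layer.

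The same holds for $\prod_u\exp(H'_u)$, which is conjugate to a product of
this form by a one-qubit gate taking $Z_\ell$ to $Y_\ell$. The layers of the
two products contain $m2^{m-1}$ gates, which is half the cardinality of the
bundle. So all layers together contain at most $2^{k-1}$ gates. The copies of
$L$ and the factors attached to single elements contribute $O(k^4)$ gates.

For the depth, let $k$ be large and put $m_0:=k-3\log_2k$. The bundles of
width $m\ge m_0$ give at most $2^k/m_0$ layers. There are at most $7k$ bundles
of each width, so the others give at most
$$
7k\sum_{m<m_0}2^m=O(2^k/k^2)
$$
layers.
\end{proof}

\section{Local surjectivity}
\label{sect:local}

The product $U(g)$ involves exponentially many noncommuting rotations, and the
sum of the absolute values of their angles can be exponentially larger than
$\|g\|_\infty$. We control it by bisection and a square function estimate,
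much as in the work of Christ and Kiselev on iterated integrals \cite{ck}.

For $C\subset\F_2^k$ let $\Pi_C$ be the orthogonal projection onto the span of
the $\chi_b$ with $b\in C$.

\begin{lemm}
\label{lemm:parseval}
Let $B\subset\F_2^k$ be a subspace. For all $g$ and all $x\in\F_2^k$,
$$
\sum_{C\in\F_2^k/B}|\Pi_Cg(x)|^2\le\|g\|_\infty^2 .
$$
\end{lemm}

\begin{proof}
The cosets $C$ index the characters of $B^\perp$, and the numbers $\Pi_Cg(x)$
are the Fourier coefficients of the function $y\mapsto g(x+y)$ on $B^\perp$.
Apply Parseval's identity.
\end{proof}

Let $A=(A_I)$ be a finite family of operators, with matrix entries
$A_I(x,y)$, where $x,y\in\F_2^k$. For $p=1,2$ define norms
$$
|A|_p:=\sum_{s\in\F_2^k}\ \max_{x}\Big(\sum_I|A_I(x,x+s)|^p\Big)^{1/p}.
$$
We have $|A|_2\le|A|_1$. For two families with the same index set,
\begin{equation}
\label{eqn:holder}
|(A_IB_I)|_1\le|A|_2\,|B|_2 .
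\end{equation}
Indeed,
$$
\sum_I|(A_IB_I)(x,x+s)|\le\sum_t\sum_I|A_I(x,x+t)|\,|B_I(x+t,x+s)|,
$$
and we apply the Cauchy--Schwarz inequality to the inner sum, take the maximum
over $x$ and sum over $s$. For a single operator $A$ the two norms coincide.
We denote this norm by $|A|$; it is submultiplicative, and
$\|A\one\|_\infty\le|A|$.

\begin{lemm}
\label{lemm:factor}
Assume that $\rho:=\|g\|_\infty\le1/(4k^2)$. Let $W$ be one of the unitaries
attached to a piece, and $H$ its linear part. Then
$$
|H|\le k\rho,\qquad|W-1-H|\le4k^3\rho^2 .
$$
\end{lemm}

\begin{proof}
For a single element we have $|H|\le\rho$ and $W=\exp(H)$, and the claim
follows from the exponential series.

Let $W=\prod_u\exp(H_u)$ be attached to a bundle of width $m$, and put
$h:=m\rho$. Fix $0\le\nu\le m-1$. For a coset $I$ of $\F_2^\nu$ in
$\F_2^{m-1}$ put
$$
H_I:=\sum_{u\in I}H_u,\qquad W_I:=\prod_{u\in I}\exp(H_u),\qquad
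E_I:=W_I-1-H_I .
$$
We claim that
\begin{equation}
\label{eqn:square}
|(H_I)|_2\le h .
\end{equation}
Sum the $j$-th terms in \eqref{eqn:H} over $u\in I$. The resulting operator
has only one possibly nonzero entry in the row $x$, namely in the column
$x+e_j$. Call it $f_{j,I}(x)$. The function $f_{j,I}$ is then the image of
$\one$ under this operator. Since the $\chi_b$ are real, \eqref{eqn:values}
gives
$$
f_{j,I}=i\operatorname{Im}(\Pi_Cg)+\operatorname{Re}(\Pi_{C+e_j}g),
\qquad C:=c_j+N_j(I).
$$
As $I$ varies, the sets $C$ and $C+e_j$ are pairwise distinct cosets of the
subspace $N_j(\F_2^\nu)$. By Lemma~\ref{lemm:parseval},
$$
\sum_I|f_{j,I}(x)|^2\le\rho^2 .
$$
Summing the square roots over $j$ proves \eqref{eqn:square}.

Put $\epsilon_\nu:=|(E_I)|_1$. By \eqref{eqn:holder} and \eqref{eqn:square},
$$
\epsilon_0\le\sum_{r\ge2}h^r/r!\le h^2 .
$$
A coset $I$ of $\F_2^{\nu+1}$ is the union of two consecutive cosets $I',I''$
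of $\F_2^\nu$. We have $W_I=W_{I''}W_{I'}$, so that
$$
E_I=E_{I'}+E_{I''}+(H_{I''}+E_{I''})(H_{I'}+E_{I'}).
$$
Every coset of $\F_2^\nu$ occurs exactly once among the $I'$ and $I''$. Hence
$|(E_{I'}+E_{I''})|_1\le\epsilon_\nu$, and \eqref{eqn:holder} gives
$$
\epsilon_{\nu+1}\le\epsilon_\nu+(h+\epsilon_\nu)^2 .
$$
Since $4mh\le1$, induction shows that $\epsilon_\nu\le(4\nu+1)h^2\le h$.
Taking $\nu=m-1$ we find $|H|\le m\rho$ and $|W-1-H|\le4m^3\rho^2$.

For $\prod_u\exp(H'_u)$ the column $x+e_j$ is replaced by $x+e_j+e_\ell$, and
$$
f_{j,I}=\operatorname{Re}(\Pi_Cg)+i\operatorname{Im}(\Pi_{C+e_j}g).
$$
The rest of the argument is unchanged.
\end{proof}

\begin{coro}
\label{coro:quadratic}
If $\|g\|_\infty\le1/(14k^3)$, then
$$
\|U(g)\one-\one-g\|_\infty\le250\,k^6\|g\|_\infty^2 .
$$
\end{coro}

\begin{proof}
Put $\rho:=\|g\|_\infty$. Each of the at most $7k^2$ factors $W$ satisfies
$|W-1|\le2k\rho$, so the sum $\sigma$ of these norms is at most
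$14k^3\rho\le1$. Expand the product of the $1+(W-1)$. The terms of degree at
least two have total norm at most $e^\sigma-1-\sigma\le\sigma^2$. Thus
$U(g)-1$ differs from the sum of the linear parts by an operator of norm at
most
$$
7k^2\cdot4k^3\rho^2+196\,k^6\rho^2 .
$$
Now use \eqref{eqn:linear}.
\end{proof}

Put
$$
\delta_k:=\frac1{3000\,k^6}.
$$

\begin{prop}
\label{prop:local}
For every $\varphi\in\mathcal G$ with $\|\varphi\|_\infty\le\delta_k$ there
exist $g\in\mathcal G$ and $\lambda\in\C^*$ such that
$$
U(g)\one=\lambda(\one+\varphi).
$$
\end{prop}

\begin{proof}
Write $U(g)\one=\one+g+R(g)$, and let $\mu(g)\in\C$ be the mean of $R(g)$.
Consider the continuous map
$$
\Phi\,:\,\mathcal G\to\mathcal G,\qquad
\Phi(g):=(1+\mu(g))\varphi+\mu(g)\one-R(g).
$$
If $\|g\|_\infty\le2\delta_k$, then Corollary~\ref{coro:quadratic} gives
$$
|\mu(g)|\le\|R(g)\|_\infty\le1000\,k^6\delta_k^2=\delta_k/3,
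$$
and so $\|\Phi(g)\|_\infty\le2\delta_k$. By Brouwer's theorem, $\Phi$ has a
fixed point $g$. It satisfies $U(g)\one=(1+\mu(g))(\one+\varphi)$, and
$|\mu(g)|<1$.
\end{proof}

\section{Flattening}
\label{sect:flat}

By the principle of Salem and Zygmund \cite{sz}, random signs bring the
supremum norm of a Fourier series close to its Euclidean norm. Signs followed
by Hadamard gates have been used in state synthesis, e.g., in \cite{gkw}. We
need signs with an exact circuit of polynomial size and no ancillas. We obtain
them from the isolation argument of \cite{vv}, in the manner of the small-bias
spaces of \cite{nn}. From now on, $\|\cdot\|$ is the Euclidean norm.

\begin{lemm}
\label{lemm:flat}
For every vector $w=(w_b)_{b\in\F_2^k}$ there exist signs $\varepsilon_b=\pm1$
such that
$$
\Big\|\sum_b\varepsilon_bw_b\chi_b\Big\|_\infty\le\sqrt{6k}\,\|w\|,
$$
and such that the operator $D\,:\,\ket b\mapsto\varepsilon_b\ket b$ can be
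realized on a skeleton of size $O(k^5)$ which does not depend on $w$.
\end{lemm}

\begin{proof}
Choose $r$ with $4k\le2^r<8k$. Take independently and uniformly a linear map
$A\,:\,\F_2^k\to\F_2^r$, a vector $v\in\F_2^r$ and $\xi\in\{0,1\}$. Put
$\sigma_b:=(-1)^\xi$ if $Ab=v$, and $\sigma_b:=1$ otherwise.

Let $T\subset\F_2^k$, with $1\le|T|\le2k$. The events $Ab=v$ have probability
$2^{-r}$ and are pairwise independent. The probability that exactly one
$b\in T$ satisfies $Ab=v$ is thus at least
$$
2^{-r}(1-2k\,2^{-r})\ge1/(16k).
$$
The expectation of $\prod_{b\in T}\sigma_b$ is the probability that the number
of such $b$ is even, so it lies in $[0,1-1/(16k)]$. Let $(\varepsilon_b)$ be
the product of $16k^3$ independent copies of $(\sigma_b)$. Then
\begin{equation}
\label{eqn:bias}
0\le\mathbb E\prod_{b\in T}\varepsilon_b\le2^{-k^2}.
\end{equation}

We may assume that $\|w\|=1$. Fix $x$ and expand
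$$
\mathbb E\,\Big|\sum_b\varepsilon_bw_b\chi_b(x)\Big|^{2k}
$$
as a sum over tuples $(b_1,\ldots,b_{2k})$. A tuple in which all
multiplicities are even is constant on the pairs of some pairing of
$\{1,\ldots,2k\}$. There are at most $(2k)^k$ pairings, and the absolute
values of the terms belonging to one pairing add up to $\|w\|^{2k}=1$. By
\eqref{eqn:bias}, the other tuples contribute at most
$$
2^{-k^2}\Big(\sum_b|w_b|\Big)^{2k}\le1 .
$$
The sum of the expectations over all $x$ is therefore at most
$2^k((2k)^k+1)\le(6k)^k$, and some choice of signs satisfies the inequality.

Finally, the indicator function of $\{b\,:\,Ab=v\}$ equals
$$
2^{-r}\sum_{y\in\F_2^r}(-1)^{y\cdot v}(-1)^{y\cdot Ab}.
$$
Hence $\ket b\mapsto\sigma_b\ket b$ is a product of $2^r$ Pauli rotations, and
$D$ is a product of $16k^32^r=O(k^4)$ of them. Apply Lemma~\ref{lemm:pauli}.
\end{proof}

Put $\eta_k:=\delta_k/\sqrt{6k}$.

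\begin{prop}
\label{prop:absorb}
There is a skeleton on $k$ qubits, of size at most $2^{k-1}+O(k^5)$ and depth
at most $(1+O(\log k/k))\,2^k/k$, with the following property. Every vector
$$
a\ket0+w,\qquad a\ne0,\quad w\perp\ket0,\quad\|w\|\le\eta_k|a|,
$$
is sent to a multiple of $\ket0=\ket{0\ldots0}$ by a circuit on this skeleton.
\end{prop}

\begin{proof}
Take $D$ from Lemma~\ref{lemm:flat}, applied to $w$. Since
$\Had^{\otimes k}\ket b=2^{-k/2}\chi_b$, the operator $\Had^{\otimes k}D$
sends our vector to a multiple of $\one+\varphi$, where
$$
\varphi:=\frac{\varepsilon_0}{a}\sum_{b\ne0}\varepsilon_bw_b\chi_b\in\mathcal G,
\qquad\|\varphi\|_\infty\le\delta_k .
$$
Take $g$ from Proposition~\ref{prop:local}. Then
$$
\Had^{\otimes k}\,U(g)^{-1}\,\Had^{\otimes k}D
$$
is the required circuit. Its size and depth are bounded by
Proposition~\ref{prop:cost} and Lemma~\ref{lemm:flat}.
\end{proof}

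\section{Reduction to the local case}
\label{sect:red}

We now cut a general state into polynomially many blocks of small norm. One
large amplitude is carried from block to block, and absorbs them one at a
time.

It is convenient to run circuits backwards. A skeleton on $n$ qubits is
\emph{reducing} if every vector is sent to a multiple of $\ket{0\ldots0}$ by a
circuit on it. This means that the reversed skeleton is universal.

\begin{prop}
\label{prop:step}
For all sufficiently large $n$, a reducing skeleton on $n-1$ qubits can be
extended to a reducing skeleton on $n$ qubits, so that the size grows by at
most $2^{n-2}+O(n^{19})$ and the depth by at most
$(1+O(\log n/n))\,2^{n-1}/n$.
\end{prop}

\begin{proof}
Let $r$ be the least integer with $2^r\ge6n\,\eta_n^{-2}$, and put
$k:=n-1-r$. Then
$$
2^r=O(n^{14}),\qquad k=n-O(\log n),
$$
and we assume that $n$ is so large that $k\ge2$.

\medskip

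\emph{Step 1.} Write a given unit vector as
$\ket0\otimes\psi_0+\ket1\otimes\psi_1$. After a NOT gate on the first qubit,
if necessary, we have $\|\psi_0\|\ge\|\psi_1\|$. Apply to the last $n-1$
qubits a circuit on the given skeleton which sends $\psi_0$ to a multiple of
$\ket{0\ldots0}$. The vector becomes
$$
a_0\ket{0\ldots0}+\ket1\otimes\psi',\qquad\|\psi'\|\le|a_0|,\quad a_0\ne0 .
$$

\medskip

\emph{Step 2.} Apply to the last $n-1$ qubits the operator $D$ given by
Lemma~\ref{lemm:flat} for $\psi'$. Then apply to each of them a Hadamard gate
controlled by the first qubit. As $\Had$ is conjugate to $Z$, this takes one
gate $\CZ$ per qubit, and the whole step has size $O(n^5)$. The term
$a_0\ket{0\ldots0}$ changes at most by a sign, while $\psi'$ is replaced by a
vector all of whose coordinates have absolute value at most
$$
\sqrt{6n}\;2^{-(n-1)/2}\,|a_0| .
$$

Split the qubits into the first $r+1$ and the last $k$, and write vectors as
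$$
\sum_{p\in\F_2^{r+1}}\ket p\otimes v_p,\qquad v_p\in\C^{2^k}.
$$
We call $v_p$ the block at $p$. Put $p_0:=0$, and let $p_1,\ldots,p_{2^r}$ be
the elements of $\F_2^{r+1}$ with first coordinate $1$. At this point, for
$t\ge1$,
$$
\|v_{p_t}\|\le\sqrt{6n}\;2^{-r/2}|a_0|\le\eta_n|a_0|\le\eta_k|a_0| .
$$

\medskip

\emph{Step 3.} Say that a vector is in position $t$ if
\begin{itemize}
\item $v_{p_t}=a\ket0$, with $|a|\ge|a_0|$;
\item $\|v_{p_s}\|\le\eta_k|a_0|$, for all $s>t$;
\item all the other blocks vanish.
\end{itemize}
Our vector is in position $0$. We show how to pass from position $t-1$ to
position $t$.

First apply a unitary which acts only on the span of
$$
\ket{p_{t-1}}\otimes\ket0\quad\text{and}\quad\ket{p_t}\otimes\ket0,
$$
and which makes the first of these two coordinates zero. By
Corollary~\ref{coro:two}, this has size $O(n^3)$. The block at $p_{t-1}$ now
vanishes, and the block at $p_t$ equals
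$$
a\ket0+w,\qquad|a|\ge|a_0|,\quad w\perp\ket0,\quad\|w\|\le\eta_k|a_0| .
$$
Next apply to the last $k$ qubits the circuit given by
Proposition~\ref{prop:absorb} for this block. The circuit is not controlled by
the first $r+1$ qubits, so it acts on all blocks by the same unitary. In
particular, it preserves the norm of each block, and blocks which vanish
remain zero. The block at $p_t$ becomes a multiple of $\ket0$, of norm at
least $|a_0|$. The vector is now in position $t$.

\medskip

A vector in position $2^r$ is a multiple of a standard basis vector, which NOT
gates send to $\ket{0\ldots0}$. None of the skeletons used depends on the
initial vector. Steps 2 and 3 have total size at most
$$
2^r\big(2^{k-1}+O(n^5)\big)=2^{n-2}+O(n^{19}),
$$
and total depth at most
$$
2^r\Big(1+O\Big(\frac{\log k}{k}\Big)\Big)\frac{2^k}{k}+O(n^{19})
=\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\frac{2^{n-1}}{n}.
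$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:skeleton}]
Reducing skeletons exist on any number of qubits: by
Corollary~\ref{coro:two}, the coordinates can be eliminated one at a time.
Start with such a skeleton on a fixed, sufficiently large number $n_0$ of
qubits, and apply Proposition~\ref{prop:step} repeatedly. We obtain a reducing
skeleton on $n$ qubits of size at most
$$
O(1)+\sum_{j=n_0+1}^n\big(2^{j-2}+O(j^{19})\big)\le2^{n-1}+O(n^{20}),
$$
and of depth at most
$$
O(1)+\sum_{j=n_0+1}^n\Big(1+O\Big(\frac{\log j}{j}\Big)\Big)\frac{2^{j-1}}{j}
=\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\frac{2^n}{n}.
$$
Its reverse is universal. The matching lower bounds follow from
Lemma~\ref{lemm:lower}.
\end{proof}

\begin{rem}
The $2^n-1$ complex coordinates eliminated in this proof cost half a gate
each, in the layers of Proposition~\ref{prop:cost}. The term $O(n^{20})$
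counts the auxiliary gates, whose parameters are not used to eliminate
coordinates. Whether $c(n)$ equals $\lceil2^{n-1}-n/2\rceil$ for large $n$
remains open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ashhab}
S.~Ashhab, F.~Yoshihara, M.~Tsuji, M.~Sato and K.~Semba,
\emph{Quantum circuit synthesis via a random combinatorial search},
arXiv:2311.17298.

\bibitem{barenco}
A.~Barenco, C.~H.~Bennett, R.~Cleve, D.~P.~DiVincenzo, N.~Margolus, P.~Shor,
T.~Sleator, J.~A.~Smolin and H.~Weinfurter,
\emph{Elementary gates for quantum computation},
Phys. Rev. A \textbf{52} (1995), 3457--3467.

\bibitem{bergholm}
V.~Bergholm, J.~J.~Vartiainen, M.~M\"ott\"onen and M.~M.~Salomaa,
\emph{Quantum circuits with uniformly controlled one-qubit gates},
Phys. Rev. A \textbf{71} (2005), 052330.

\bibitem{ck}
M.~Christ and A.~Kiselev,
\emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179} (2001), 409--425.

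\bibitem{gkw}
D.~Gosset, R.~Kothari and K.~Wu,
\emph{Quantum state preparation with optimal T-count},
arXiv:2411.04790.

\bibitem{iten}
R.~Iten, R.~Colbeck, I.~Kukuljan, J.~Home and M.~Christandl,
\emph{Quantum circuits for isometries},
Phys. Rev. A \textbf{93} (2016), 032318.

\bibitem{ko}
C.-G.~Kang and H.~Oh,
\emph{Quantum circuit synthesis for unitaries via the quantum multiplicative
inverse eigenvalue problem},
arXiv:2611.37362.

\bibitem{lzz}
Z.~Li, G.~Zhang and X.-M.~Zhang,
\emph{Reducing C-NOT counts for state preparation and block encoding via
diagonal matrix migration},
arXiv:2603.16492.

\bibitem{mottonen}
M.~M\"ott\"onen, J.~J.~Vartiainen, V.~Bergholm and M.~M.~Salomaa,
\emph{Quantum circuits for general multiqubit gates},
Phys. Rev. Lett. \textbf{93} (2004), 130502.

\bibitem{nn}
J.~Naor and M.~Naor,
\emph{Small-bias probability spaces: efficient constructions and applications},
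SIAM J. Comput. \textbf{22} (1993), 838--856.

\bibitem{pb}
M.~Plesch and \v C.~Brukner,
\emph{Quantum-state preparation with universal gate decompositions},
Phys. Rev. A \textbf{83} (2011), 032302.

\bibitem{sz}
R.~Salem and A.~Zygmund,
\emph{Some properties of trigonometric series whose terms have random signs},
Acta Math. \textbf{91} (1954), 245--301.

\bibitem{smb}
V.~V.~Shende, I.~L.~Markov and S.~S.~Bullock,
\emph{Minimal universal two-qubit controlled-NOT-based circuits},
Phys. Rev. A \textbf{69} (2004), 062321.

\bibitem{sun}
X.~Sun, G.~Tian, S.~Yang, P.~Yuan and S.~Zhang,
\emph{Asymptotically optimal circuit depth for quantum state preparation and
general unitary synthesis},
IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst. \textbf{42} (2023),
3301--3314.

\bibitem{vv}
L.~G.~Valiant and V.~V.~Vazirani,
\emph{NP is as easy as detecting unique solutions},
Theoret. Comput. Sci. \textbf{47} (1986), 85--93.

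\end{thebibliography}

\end{document}
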